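# Webs of type Q in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Kujawa presented by webs the monoidal supercategory generated by the symmetric powers of the natural $\mathfrak q(n)$-module and their duals, over $\mathbb C$. We prove that their presentation holds over every commutative ring in which $(2n+1)!$ is invertible, for any number of strands and all edge labels $a$ with $a!$ invertible. We also prove that Sergeev duality for $Q(n)$ holds in every degree in characteristic $p>2n$, and fails when $3\le p\le n$.

## 1. Results

Let $k$ be a commutative ring containing $1/2$. Let $V=V_n=k^{n|n}$, and let $c$ be the odd involution exchanging the even and odd basis vectors. The supergroup $Q(n)$ is the centraliser of $c$ in $GL(V)$. Morphisms of both parities are allowed.

The oriented Brauer–Clifford supercategory $\mathcal{OBC}$ of [BCK] is the symmetric monoidal supercategory generated by an object $\uparrow$, its dual $\downarrow$, and an odd involution $c$ of $\uparrow$ with trace zero. The algebra $\operatorname{End}(\uparrow^d)$ is the Sergeev algebra $\mathrm{Ser}_d$. It has basis $c^\alpha\sigma$, with $\alpha\in\{0,1\}^d$ and $\sigma\in\mathfrak S_d$. Bending strands identifies every nonzero morphism space with some $\mathrm{Ser}_d$.

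For each $a$ with $a!$ invertible in $k$, adjoin the image $\uparrow_a$ of the symmetriser on $\uparrow^a$, and its dual $\downarrow_a$. This amounts to adjoining a merge $m$ and a split $s$ with $ms=a!$ and $sm=\sum_{\sigma\in\mathfrak S_a}\sigma$. Call the resulting monoidal supercategory $\mathbf{Web}$, and its upward part $\mathbf{Web}_\uparrow$. Over $\mathbb C$ these are the web categories of [BKu], as shown there. There is a monoidal functor $\Psi_n$ to $Q(n)$-supermodules with $\Psi_n(\uparrow_a)=S^aV$.

By Sergeev's theorem [Se], the simple factors of the complex superalgebra $\mathrm{Ser}_d$ are indexed by the strict partitions of $d$. Those that kill $V_n^{\otimes d}$ are the ones with more than $n$ parts. For $N=r(r+1)/2$, let $\varepsilon_r\in \mathrm{Ser}_N$ be the identity element of the factor indexed by the staircase $(r,r-1,\dots,1)$. It has rational coefficients. By Schur's degree formula, the one or two ungraded simple modules of this factor have dimension a power of $2$ times
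$$\frac{N!}{\prod_{i\le r} i!}\prod_{i<j\le r}\frac{j-i}{j+i}.$$
The algebra $\mathrm{Ser}_N$ is a direct factor of the group algebra of a group of order $2^{N+1}N!$. So these modules have defect zero at every odd prime $p>2r-1$. In particular, $\varepsilon_{n+1}$ is defined over $\mathbb Z[1/(2n+1)!]$.

### Previous results

The main theorem of Brown and Kujawa [BKu] says that over $\mathbb C$ the functor $\Psi_n$ is full, with kernel the tensor ideal generated by $\varepsilon_{n+1}$. (They use a quasi-idempotent in the same simple factor.) Brown, Davidson and Kujawa [BDK] proved the quantum analogue for generic $q$. Both proofs rest on semisimplicity.

Integral forms of the upward web category, without the relation depending on $n$, appear in [DKMZ] and [SW]. Integral presentations of the queer Schur superalgebra, the other side of the duality, are given in [FS]. In characteristic $p$, the map $\mathrm{Ser}_d\to\operatorname{End}_{Q(n)}(V^{\otimes d})$ is bijective for $d\le n$ by Brundan and Kleshchev [BK1], and the range $d<p$ is semisimple. For fixed $n$ and $p$, these results cover finitely many degrees. I know of no earlier result for general $n$ that covers all degrees.

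Failure is a real possibility. For $GL(m|n)$ with $mn\neq0$, Coulembier, Etingof, Kleshchev and Ostrik [CEKO] show that the analogous surjectivity fails if $p\le m+n$. They leave the case $p>m+n$ open.

### The new theorem

**Theorem 1.** Let $n\ge1$.

(a) If $k$ is a field of characteristic $p>2n$, then $\Psi_n$ is full. Thus $\mathrm{Ser}_d\to\operatorname{End}_{Q(n)}(V^{\otimes d})$ is surjective for every $d$, and the target has the same dimension as over $\mathbb C$.

(b) Let $k$ be any commutative ring in which $(2n+1)!$ is invertible. Then $\Psi_n$ induces fully faithful functors on $\mathbf{Web}_\uparrow/(\varepsilon_{n+1})$ and $\mathbf{Web}/(\varepsilon_{n+1})$. These are therefore equivalent to the full monoidal subcategories generated by the $S^aV$, respectively by the $S^aV$ and their duals, with $a!$ invertible. In particular, for every $d$,
$$\operatorname{End}_{Q(n)}(V^{\otimes d})=\mathrm{Ser}_d/(\varepsilon_{n+1}),$$
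and this is a free $k$-module. The ideal is understood to be zero if $d<(n+1)(n+2)/2$.

(c) If $k$ is a field of characteristic $p$ with $3\le p\le n$, then the map in (a) fails to be surjective for some $d$.

The case $k=\mathbb C$ of (b) is the theorem of [BKu]. We do not decide fullness for $n<p<2n$, or find generators of the kernel for $p=2n+1$.

The restriction on labels cannot be dropped. Take $n=1$ in characteristic $p$, and let $u\in V$ be even and nonzero. The module $S^pV$ is free of rank one over the exterior algebra on the odd generator of $\mathfrak q(1)$, so it embeds in $V^{\otimes p}$. But the dot and every proper split kill $u^p$, so no combination of upward webs gives this embedding.

### Method

We compute the whole cohomology of the relative cochain complex of $(Q(n),GL_n)$ with coefficients in mixed tensors; see [BKN] for this complex. It consists of equivariant functions on $\mathfrak{gl}_n$. Away from the nilpotent cone, an étale slice reduces it to smaller $n$. Along the cone, we bound its local cohomology orbit by orbit, independently of the tensor degree. We use the Duflo–Serganova functor [GHSS], the Kazhdan grading on a transverse slice, and the good filtration dimension of Friedlander and Parshall [FP].

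## 2. Preliminaries

Until Section 7, $k$ is algebraically closed of odd characteristic $p>2n$. Put
$$G=Q(n),\qquad E=V_{\bar0},\qquad G_0=GL(E),\qquad \mathfrak g=\operatorname{End}E,\qquad \Psi=\Psi_n.$$
After rescaling the odd basis, the odd elements of $\mathfrak q(n)$ are the matrices $\bar x=\begin{pmatrix}0&x\\x&0\end{pmatrix}$ with $x\in\mathfrak g$, and $\bar x^2=x^2$. A vector in a $G$-supermodule is invariant exactly when it is $G_0$-invariant and killed by all $\bar x$ (see [BK2]).

Let $\mathcal B$ be obtained from $\mathcal{OBC}$ by adjoining direct sums, summands and parity shifts. Let $K_r$ be the kernel of $\Psi_r$, and let $K_{-1}$ consist of all morphisms. Since $V_{r-1}^{\otimes d}$ is a $\mathrm{Ser}_d$-submodule of $V_r^{\otimes d}$, we have $K_r\subseteq K_{r-1}$. Let $J_r$ be the tensor ideal generated by $\varepsilon_r$, and let $\mathrm{St}_r$ be the image of $\varepsilon_r$. A tensor ideal $I$ is determined by the functor $I(X)=I(\mathbf 1,X)$.

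Naturality will refer to even morphisms. Nothing is lost, because $\mathcal B$ has parity shifts. A functor $F$ on $\mathcal B$ is *generated by* a set of objects if each $F(X)$ is spanned by the images of the maps $F(T)\to F(X)$, where $T$ runs over these objects and their parity shifts. This property passes to quotients, extensions and filtered colimits. For example, $J_r(-)$ is generated by $\mathrm{St}_r\otimes \mathrm{St}_r^*$.

We use the following standard facts. The first is from [DP], and the others are in [J].

* **(F1)** The map $k\mathfrak S_d\to\operatorname{End}_{G_0}(E^{\otimes d})$ is onto. Its kernel is generated by the antisymmetriser on $n+1$ letters.
* **(F2)** For a connected reductive group, modules with a good filtration have no higher cohomology and are closed under tensor products and summands. The $G_0$-modules $E$, $E^*$ and $k[\mathfrak g]$ have good filtrations.
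* **(F3)** For a vector group $\mathfrak u$,
$$H^*(\mathfrak u,k)=\Lambda(\mathfrak u^*)\otimes\bigotimes_{i\ge1}\big(\Lambda(\mathfrak u^{*(i)})\otimes S(\mathfrak u^{*(i)})\big).$$
Here $(i)$ denotes Frobenius twist. Exterior generators have degree $1$, and symmetric generators have degree $2$.
* **(F4)** For a smooth connected affine group, restriction to a Borel subgroup is an isomorphism on cohomology. This is Kempf vanishing for the trivial line bundle.

We also use the linkage principle and Jantzen's sum formula [J, II.6 and II.8].

**Lemma 2.** Let $p>2r-1$. Then:

1. $J_r\subseteq K_{r-1}$;
2. $\Psi_r$ is injective on $\operatorname{End}(\mathrm{St}_r)$;
3. the coevaluation $k\to\Psi_r(\mathrm{St}_r\otimes \mathrm{St}_r^*)$ splits over $GL_r$.

*Proof.* The first claim follows by reduction from characteristic zero. So does the second, because blocks of defect zero remain matrix algebras modulo $p$.

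The module $\Psi_r(\mathrm{St}_r)$ is nonzero, and its weights are dominated by the staircase, as they are over $\mathbb C$. Its dominant weights therefore satisfy $\lambda_1-\lambda_r+r-1\le 2r-2<p$. So it is semisimple over $GL_r$, with simple summands of dimension prime to $p$. The normalised trace on one homogeneous simple summand splits the coevaluation. ∎

For a module $F$ over a connected reductive group, let $\operatorname{gd}F$ be the least length of a right resolution of $F$ by modules with good filtrations. Equivalently, it is the least $r$ such that $H^q(F\otimes M)=0$ for all $q>r$ and all $M$ with a good filtration [FP]. It is subadditive on tensor products. For a filtered module it is at most the maximum over the layers.

**Lemma 3.** Let $m\le n$. If $F$ is a polynomial $GL_m$-module of degree $w$, or the dual of one, then $\operatorname{gd}F\le w(m-1)/(2n)$.

*Proof.* For a dominant weight $\lambda$, put $z_i=\lambda_i-i$ and $\phi(y)=\lfloor |y|/p\rfloor$, and set
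$$\beta(\lambda)=\sum_{i<j}\phi(z_i-z_j).$$
By the sum formula, each composition factor of $\nabla(\lambda)/L(\lambda)$ occurs in some $\nabla(\mu)$ of the following form. Replace $z_i,z_j$ by $z_i-lp,\ z_j+lp$, where $0<lp<z_i-z_j$, and reorder.

This move strictly decreases the term of $\beta$ belonging to the pair $i,j$. For any third index, it does not increase the sum of the two terms pairing that index with $i$ and $j$, because $\phi(y+p)-\phi(y)$ is nondecreasing in $y$. Hence $\beta(\mu)<\beta(\lambda)$. By induction, every composition factor of $\nabla(\lambda)/L(\lambda)$ has smaller $\beta$, and so $\operatorname{gd}L(\lambda)\le\beta(\lambda)$.

If $\lambda$ is a partition of $w$, then
$$\beta(\lambda)\le\sum_i\sum_{t=1}^{m-1}\Big\lfloor\frac{\lambda_i+t}p\Big\rfloor\le\frac{m-1}{p-1}\sum_i\sum_{t=1}^{p-1}\Big\lfloor\frac{\lambda_i+t}p\Big\rfloor\le\frac{m-1}{p-1}\,w.$$
Finally, $p-1\ge 2n$, and $\beta$ is invariant under duality. ∎

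Let $W,W'$ be the natural modules of two factors, possibly equal, of a product of general linear groups. Suppose their dimensions are $m,m'\le n$. Let $\mathsf F^t$ be a $t$-th symmetric, exterior or divided power. Taking a composition series over $GL(W)\times GL(W')$ and applying Lemma 3 gives
$$\operatorname{gd}\,\mathsf F^t\big((W\otimes W'^*)^{(i)}\big)\le tp^i\,\frac{m+m'-2}{2n}\qquad(i\geq 0).\tag{1}$$

## 3. An induced object

Call an object of $\mathcal B$ *polynomial* if it is a summand of a sum of parity shifts of objects $\uparrow^d$. Let $\mathcal P_r$ be the class of summands of sums of parity shifts of the objects
$$\uparrow_\lambda=\uparrow_{\lambda_1}\otimes\cdots\otimes\uparrow_{\lambda_r},\qquad 0\le\lambda_i<p.$$
Write $S^\lambda V=\Psi(\uparrow_\lambda)$.

**Lemma 4.** If $X\in\mathcal P_n$ and $Y$ is polynomial, then $\Psi$ is bijective on $\operatorname{Hom}(X,Y)$ and on $\operatorname{Hom}(Y,X)$.

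*Proof.* We may take $X=\uparrow_\lambda$ and $Y=\uparrow^d$ with $d=|\lambda|$. Let $v_1,\dots,v_n$ be a basis of $E$. The map $g\mapsto(gv_1,\dots,gv_n)$ is a dense open embedding of $G$ in the affine superspace $V^n$. Since $\lambda_i<p$, it follows that $v_\lambda=v_1^{\lambda_1}\otimes\cdots\otimes v_n^{\lambda_n}$ generates $S^\lambda V$.

So evaluation at $v_\lambda$ embeds $\operatorname{Hom}_G(S^\lambda V,V^{\otimes d})$ in the $\lambda$-weight space of $V^{\otimes d}$. The space $\operatorname{Hom}(\uparrow_\lambda,\uparrow^d)$ is spanned by the $c^\alpha\sigma$ with $\sigma\in\mathfrak S_d/\mathfrak S_\lambda$, and these map to a basis of that weight space. This proves the first claim. The same argument for $V^*$ proves the second. ∎

Put $\delta=\det^n$ and $\operatorname{Ind}=\operatorname{Ind}_{G_0}^G$.

**Lemma 5.** Let $0\le j\le n$ and $\mu=(n^n)+(1^j)$. Then $\operatorname{Ind}(\Lambda^jE\otimes\delta)$ is a summand of $S^\mu V$.

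*Proof.* Put $F=\Lambda^jE\otimes\delta=L(\mu)$. Matrix coefficients give an inclusion
$$A:=S(E^*\otimes V)=k[\operatorname{End}E]\otimes\Lambda(E^*\otimes V_{\bar1})\ \subset\ k[G_0]\otimes\Lambda(E^*\otimes V_{\bar1})=k[G].$$
Here $G_0$ acts by left translation through $E^*$, and $G$ acts by right translation through $V$. The $G_0$-module
$$F\otimes\Lambda(E^*\otimes V_{\bar1})\cong\Lambda^jE\otimes(\Lambda E)^{\otimes n}$$
is polynomial. So every equivariant function from $G_0$ to it extends to $\operatorname{End}E$. Therefore $\operatorname{Ind}F=(F\otimes A)^{G_0}$.

The numbers $\mu_i+n-i$ lie in $[0,p-1]$. Hence no other partition of $|\mu|$ with at most $n$ parts is linked to $\mu$. It follows that $F^*\otimes\operatorname{Ind}F$ is a $G_0\times G$-summand of $A$. Now take the $(-\mu)$-weight spaces for $G_0$. ∎

By Lemmas 4 and 5, there is $P=P_n\in\mathcal P_n$ with $\Psi P=\operatorname{Ind}\delta$. We set $P_0=\mathbf 1$. Let $\eta:\Psi P\to\delta$ be evaluation at $1$. By the tensor identity, composition with $1\otimes\eta$ is a bijection
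$$\operatorname{Hom}_G(M',M\otimes\Psi P)\cong\operatorname{Hom}_{G_0}(M',M\otimes\delta).\tag{2}$$

Let $e$ be the projection of $V$ onto $E$. Let $y\in k\mathfrak S_{n^2}$ be the product of $n$ disjoint normalised antisymmetrisers of length $n$, so that $yE^{\otimes n^2}=\delta$. There are morphisms in $\mathcal B$
$$\omega:\ \uparrow^{n^2}\to P,\qquad \mathbf e\in\operatorname{End}(\uparrow\otimes P)$$
whose images correspond under (2) to $ye^{\otimes n^2}$ and $e\otimes\eta$. For $\omega$ this is Lemma 4. For $\mathbf e$, note that $V\otimes\Psi P$ is the sum of $\operatorname{Ind}(E\otimes\delta)$ and its parity shift. By Lemma 5, its endomorphisms factor through $\Psi(\mathcal P_n)$, and Lemma 4 lifts both factors.

On $\uparrow^d\otimes P$, let $\mathbf e_i$ be $\mathbf e$ applied to the $i$-th strand and $P$. Put
$$q_d=\mathbf e_1\cdots\mathbf e_d\,(1\otimes\omega):\ \uparrow^{d+n^2}\to\ \uparrow^d\otimes P.$$
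Under (2), $\Psi q_d$ corresponds to $(1\otimes y)e^{\otimes(d+n^2)}$.

Finally, put $T_n=P_n\otimes P_n^*$ and $F_n(X)=(\Psi_nX)^{GL_n}$.

**Proposition 6.** The functor $\Psi$ is surjective on $\operatorname{Hom}(X,Y\otimes P)$ for all $X,Y$. The functor $F_n$ is a retract of $\operatorname{Hom}_G(\Psi T_n,\Psi(-))$, and is generated by $T_n$.

*Proof.* By bending strands, we may take $Y=\uparrow^d$ and $X=\uparrow^{d+n^2}$. Decompose each $V$ as $E\oplus cE$ and apply (F1) to the right side of (2). This shows that the images of the morphisms $c^\alpha q_d\,\sigma c^\beta$ span it.

The map $\eta$ has a $G_0$-section $\iota$, because $ye^{\otimes n^2}$ has one. Send $m\in F_n(X)$ to the map $\Psi P\to\Psi X\otimes\Psi P$ corresponding to $m\otimes\eta$. This is natural in $X$, and $f\mapsto(1\otimes\eta)f\iota$ is a natural left inverse. The last assertion follows from the first two. ∎

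## 4. Local cohomology along the nilpotent cone

For $X\in\mathcal B$ and $M=\Psi X$, define
$$C(X)=(k[\mathfrak g]\otimes M)^{G_0},\qquad (Df)(x)=\bar x\,f(x),$$
graded by polynomial degree. We have $D^2=0$, because $x^2$ centralises $x$. Let $\mathcal H_n(X)$ be the cohomology of this complex. Its degree zero part is $M^G$.

Write $\det(z-x)=\sum_i a_iz^i$, so that $a_n=1$ and $\deg a_i=n-i$. The differential $D$ is linear over
$$\mathcal S=\mathcal S_n=k[\mathfrak g]^{G_0}=k[a_0,\dots,a_{n-1}].$$
The ideal $\mathfrak m=(a_0,\dots,a_{n-1})$ cuts out the nilpotent cone $\mathcal N$. Let $\check C=\bigotimes_{i<n}(\mathcal S\to \mathcal S[a_i^{-1}])$. Let $\mathbb H^*_{\mathcal N}(X)$ be the cohomology of $\check C\otimes_{\mathcal S}C(X)$, graded by Čech degree plus polynomial degree.

**Proposition 7.** We have $\mathbb H^m_{\mathcal N}=0$ for $m>0$. There is a natural surjection $\tau:F_n\to\mathbb H^0_{\mathcal N}$. Its kernel is generated by $\uparrow\otimes\downarrow\otimes T_n$ together with, if $n\ge2$, the object $T_{n-2}$.

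The proof occupies the rest of this section.

### 4.1. Cohomology with supports

The group $\tilde G=G_0\times\mathbb G_m$ acts on $\mathfrak g$ by conjugation and scaling. Let $Y\subseteq\mathfrak g$ be a stable locally closed subvariety, and let $N$ be a $\tilde G$-equivariant quasi-coherent sheaf on $Y$. The matrix units $E_{ij}\in\operatorname{Lie}G_0$ act on $N$. Put
$$\theta_N=\sum_{i,j}(x^2)_{ij}E_{ij}.$$
This operator is $\mathcal O_Y$-linear, because $[x^2,x]=0$. It is $G_0$-equivariant of degree $2$, it is natural in $N$, and it kills invariant sections.

Let $\mathcal A(Y)$ be the abelian category of pairs $(N,D)$, where $D$ is an $\mathcal O_Y$-linear, $G_0$-equivariant endomorphism of degree $1$ with $D^2=\theta_N$. An example is $(\mathcal O_Y\otimes M,\bar x)$.

The functor $N\mapsto N\oplus DN$ is left adjoint to forgetting $D$. Up to a grading shift, it is also right adjoint. So $\mathcal A(Y)$ has enough injectives, and they are the summands of objects $I\oplus DI$ with $I$ an injective equivariant sheaf.

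Such an $I$ is a summand of a sheaf $\mathrm{act}_*\mathrm{pr}^*J$, where $J$ is injective quasi-coherent and $\mathrm{act},\mathrm{pr}:\tilde G\times Y\to Y$ are the action and the projection. For stable locally closed $Z$ we have
$$\Gamma_Z(\mathrm{act}_*\mathrm{pr}^*J)=k[\tilde G]\otimes\Gamma_Z(J).$$
The usual formalism of local cohomology therefore applies, also after taking invariants.

Choose an injective resolution $N\to I^\bullet$ in $\mathcal A(Y)$. Define $\mathbb H^*_Z(N)$ to be the cohomology of the *direct sum* total complex of
$$\mathcal C^{j,q}=\Gamma_Z(I^q)^{G_0}_j,$$
with differentials $D$ and that of $I^\bullet$. The filtration by the subcomplexes $\mathcal C^{\ge j,\bullet}$ is exhaustive, and in total degree $m$ it is zero for $j>m$. It gives a convergent spectral sequence, starting from ordinary equivariant local cohomology:
$$E_1^{j,q}=H^q_{Z,G_0}(N)_j\ \Longrightarrow\ \mathbb H_Z^{j+q}(N).\tag{3}$$
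Consequently, we may use any resolution in $\mathcal A(Y)$ whose underlying sheaves are acyclic for $H^*_{Z,G_0}$. Also, $\mathbb H$ commutes with filtered colimits and with direct image under closed embeddings. There are long exact sequences in $N$, and for the decomposition of $Z$ into a stable closed subset and its complement.

Write $\mathbb H_Z(X)=\mathbb H_Z(\mathcal O_{\mathfrak g}\otimes M)$. For $Z=\mathcal N$ this agrees with the earlier definition. Indeed, both $\Gamma_{\mathcal N}(I^\bullet)^{G_0}$ and $\check C\otimes C(X)$ map to $\check C\otimes\Gamma(I^\bullet)^{G_0}$. Both maps are quasi-isomorphisms in each polynomial degree, the second by (F2).

### 4.2. The origin

Write $\mathrm{Div}^t$ for the $t$-th divided power. The local cohomology of $k[\mathfrak g]$ at $0$ lies in cohomological degree $n^2$. Its part of polynomial degree $-n^2-t$ is $\mathrm{Div}^t\mathfrak g$. So the terms of (3) are
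$$H^q(G_0,\mathrm{Div}^t\mathfrak g\otimes M),\quad\text{in total degree }q-t.$$
By (1), a nonzero term has $q-t\le -t/n$. If its total degree is at least $-1$, then $t\le n<p$. In that case $\mathrm{Div}^t\mathfrak g$ is a summand of $\mathfrak g^{\otimes t}$, so $q=0$ by (F2). Hence $\mathbb H_0^m=0$ for $m>0$, and there is a natural exact sequence
$$(\mathfrak g\otimes M)^{G_0}\to F_n(X)\to\mathbb H^0_0(X)\to0.\tag{4}$$
The first term is a retract of $F_n(\uparrow\otimes\downarrow\otimes X)$. It is therefore generated by $\uparrow\otimes\downarrow\otimes T_n$. This proves Proposition 7 for $n=1$.

### 4.3. Nonzero orbits

Now let $n\ge2$, so that $p\ge5$. Consider the following property of a graded functor $F^\bullet$ on $\mathcal B$:

> $(*)$ $F^m=0$ for $m\ge0$, and $F^{-1}$ is generated by $T_{n-2}$.

It passes from the outer terms of a long exact sequence to the middle term. It also passes from a page of a convergent spectral sequence to the abutment, and to filtered colimits. It can be checked one object $X$ at a time, using only $X$, $T_{n-2}$ and the parity shift of $T_{n-2}$.

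We shall prove $(*)$ for $\mathbb H_O$, for every nonzero nilpotent orbit $O$. Then $(*)$ holds for $\mathbb H_{\mathcal N\setminus0}$. Proposition 7 follows from this, from (4), and from the long exact sequence for $\{0\}\subset\mathcal N$.

Fix $x\in O$. Let $\kappa$ be the codimension of $O$ in $\mathfrak g$, and let $G_x$ be the centraliser of $x$ in $G_0$. Let $H\subset G_0$ be the stabiliser of the line $kx$, acting on that line by the character $\chi$. The group $H$ is smooth and connected, and is isomorphic to the stabiliser of $x$ in $\tilde G$.

Taking fibres identifies $\mathcal A(O)$ with the category of $H$-modules $N$ with a map $D:N\to N\otimes\chi^{-1}$ whose square is the action of $x^2\in\operatorname{Lie}H$. The invariant sections of degree $j$ are $(N\otimes\chi^{-j})^H$. The normal space to $O$ at $x$ is
$$\nu=\mathfrak g/[\mathfrak g,x]\otimes\chi^{-1}=(\operatorname{Lie}G_x)^*\otimes\chi^{-1}.$$

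Work on a stable open set in which $O$ is closed. The local cohomology sheaves of $\mathcal O\otimes M$ along $O$ vanish outside degree $\kappa$. The remaining sheaf is filtered by the annihilators of the powers of the ideal of $O$. The layers have fibres
$$N=\det\nu\otimes\mathrm{Div}^t\nu\otimes M\qquad(t\ge0),$$
with $D$ acting as $\bar x$ on $M$. It suffices to prove $(*)$ for $m\mapsto\mathbb H^{m-\kappa}(O,N)$, for each $t$.

If $x^2=0$, put $b=2$ and $\bar H=H$. Otherwise put $b=2p$, and let $\bar H$ be the quotient of $H$ by the normal height-one subgroup with Lie algebra $kx^2$. This subgroup exists because $(x^2)^p=0$.

In both cases $D^b=0$, and the injectives of $\mathcal A(O)$ are free over $k[D]/(D^b)$. The functor $N\mapsto\ker D$ takes values in $\bar H$-modules. It preserves injectives, since it has an exact left adjoint. Its derived functors $\mathcal K^i(N)$ are the cohomology modules of
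$$N\xrightarrow{D}N\otimes\chi^{-1}\xrightarrow{D^{b-1}}N\otimes\chi^{-b}\xrightarrow{D}N\otimes\chi^{-b-1}\to\cdots.$$
Thus $\mathcal K^i(N)$ is a subquotient of $N\otimes\chi^{-w_i}$, where $w_{2r}=rb$ and $w_{2r+1}=rb+1$.

The rows $(\mathcal C^{\bullet,q},D)$ are exact, by the description of the injectives. So the total complex of $\mathcal C^{\ge j,\bullet}$ computes the derived functors of $N\mapsto(\ker D\otimes\chi^{-j})^{\bar H}$, shifted by $j$. The Grothendieck spectral sequence for this complex has, in total degree $m-\kappa$, the terms
$$H^a\big(\bar H,\mathcal K^i(N)\otimes\chi^{-j}\big),\qquad a+i+j=m-\kappa.\tag{5}$$
The group $\mathbb H^{m-\kappa}(O,N)$ is the colimit of the abutments as $j\to-\infty$.

### 4.4. A growth estimate

Choose a Jordan basis $x^iv_r$ of $E$, with $1\le r\le l$ and the blocks in order of weakly decreasing length. Let $\gamma$ be the cocharacter with weight $il+r$ on $x^iv_r$. It takes values in $H$, and $\chi$ has $\gamma$-weight $l\le n$.

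The centraliser algebra of $x$ is spanned by maps sending one $v_r$ to some $x^iv_{r'}$ and the other generators to zero. Here $i\ge1$ if block $r'$ is longer than block $r$. Such a map has weight $il+r'-r$. The radical is spanned by the maps with $i\ge1$ or with blocks of different lengths, and all of these have positive weight. Moreover, $\gamma$ has distinct weights on $E$. Hence $H$ has a Borel subgroup containing $\gamma$ whose unipotent radical is contracted by $\gamma$. The same is then true of $\bar H$.

Filter this unipotent radical in $\bar H$ by at most $\dim H$ copies of $\mathbb G_a$, and apply (F3). There are at most $\dim H$ untwisted generators, and these are exterior of degree $1$ and negative weight. Every other generator has degree at most $2$ and weight at most $-p$. With (F4), this gives
$$H^a(\bar H,F)\ne0\quad\Longrightarrow\quad F\text{ has a }\gamma\text{-weight at least }\tfrac p2(a-\dim H).$$
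So a nonzero term of (5) satisfies
$$\big(\tfrac p2-l\big)a+l(w_i-i)\le\text{const},\tag{6}$$
where the constant depends on $N$ and $m$ but not on $j$. Since $p>2l$ and $w_i\ge i$, this bounds $a$.

If $x^2\ne0$, then $w_i-i\to\infty$, so (6) also bounds $i$. All terms of (5) then vanish for $j\ll0$. Thus $\mathbb H_O=0$ whenever $x^2\neq0$.

### 4.5. Square-zero orbits

Let $x^2=0$, and let $s\ge1$ be the rank of $x$. Put $A=\operatorname{im}x$ and $W=\ker x/\operatorname{im}x$. Split $E=A'\oplus W\oplus A$, so that $x:A'\to A$ is an isomorphism. Let $h$ be the cocharacter with weights $-1,0,1$ on these summands. Then $\chi$ has $h$-weight $2$, and
$$G_x=R\ltimes U,\qquad R=GL(A)\times GL(W).$$
The group $U$ is a central extension of the vector group
$$\mathfrak u_1=(W\otimes A^*)\oplus(A\otimes W^*),\quad\text{of weight }1,$$
by the vector group
$$\mathfrak u_2=A\otimes A^*,\quad\text{of weight }2.$$
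Put $u=\dim\mathfrak u_1$. The weights of $\nu$ are $-2,-3,-4$, and the last two have multiplicities $u$ and $s^2$. The group $R$ acts trivially on $\det\nu$ and on $\det\mathfrak u_1$.

The Duflo–Serganova functor $M\mapsto M'=\ker\bar x/\operatorname{im}\bar x$ is symmetric monoidal, by the Künneth formula. It sends $V$ to $W\oplus cW$. Hence $M'=\Psi_{n-2s}(X)$, naturally in $X$. In particular, $M'$ has $h$-weight zero, trivial $U$-action, and a good filtration over $R$. This is why the estimates below do not depend on $X$.

Fix $m$ and take $j\ll0$. By (6), only terms with $i\ge1$ occur in (5). They are
$$H^a\big(H,\ \det\nu\otimes\mathrm{Div}^t\nu\otimes M'\otimes\chi^{a-m+\kappa}\big).$$
This is the part of $H^a(G_x,\det\nu\otimes\mathrm{Div}^t\nu\otimes M')$ of $h$-weight $w$, where
$$m=\kappa+a+w/2.$$

Filter $\mathrm{Div}^t\nu$ by $h$-weights, so that $U$ acts trivially on the layers. Apply the Hochschild–Serre spectral sequences for $\mathfrak u_2$ and then $\mathfrak u_1$, together with (F3). We are reduced to groups $H^q(R,F\otimes M')$, where $F$ is a tensor product of factors listed in the table below. Such a group vanishes unless $q\le\operatorname{gd}F$.

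Define the *score* of a factor to be
$$(\text{cohomological degree})+\tfrac12(h\text{-weight})+\operatorname{gd}.$$
Then a nonzero group has $m\le\kappa+(\text{sum of the scores})$. The following bounds come from (1) and $2s\le n$. The exponent $t$ varies independently from factor to factor. In the second row we use the $R$-isomorphism $\Lambda^{u-t}\mathfrak u_1^*\cong\Lambda^t\mathfrak u_1$.

| Factor | Upper bound for its score |
|---|---|
| $\det\nu$ | $-\kappa-u/2-s^2$ |
| $\Lambda^{u-t}\mathfrak u_1^*$ | $\frac{u-t}2+t\frac{n-3}{2n}=\frac u2-\frac{3t}{2n}$ |
| $\Lambda^t\mathfrak u_2^*$, with $t\le s^2$ | $t\frac{s-1}n\le\frac{s(s-1)}2$ |
| a layer of $\mathrm{Div}^t\nu$ | $-t+t\frac{n-1}n=-\frac tn$ |
| $\Lambda^t$ or $S^t$ of $\mathfrak u_1^{*(i)}$, with $i\ge1$ | $t\big(2-\frac{3p^i}{2n}\big)$ |
| $\Lambda^t$ or $S^t$ of $\mathfrak u_2^{*(i)}$, with $i\ge1$ | $t\big(2-\frac{p^i}2\big)$ |

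Each of the first four rows contributes exactly one factor. The bounds in the last three rows are negative for $t>0$, since $p>2n$ and $p\ge5$. Therefore
$$m\le-s^2+\frac{s(s-1)}2=-\frac{s(s+1)}2.$$
So there is no term with $m\ge0$.

A term with $m=-1$ must have $s=1$, must have $t=0$ in every row but the third, and must have $q=0$. Then $F$ is the trivial $R$-module, and the term is
$$(M')^R=F_{n-2}(X).$$
By Proposition 6, this functor is generated by $T_{n-2}$. All the filtrations and spectral sequences used are natural in $X$, and one $j$ can be chosen for any finite set of objects and degrees. This proves $(*)$, and with it Proposition 7. ∎

## 5. Fullness

Put $\mathfrak a_r=(a_0,\dots,a_{r-1})\subseteq\mathcal S$, with $\mathfrak a_r=\mathcal S$ for $r>n$. Recall that $K_{-1}(X)=\operatorname{Hom}(\mathbf 1,X)$.

**Theorem 8.** Let $p>2n$.

1. The map $\Phi:\operatorname{Hom}(\mathbf 1,X)\otimes\mathcal S\to\mathcal H_n(X)$ induced by $\Psi$ is surjective, with kernel $\sum_{r\ge1}K_{r-1}(X)\otimes\mathfrak a_r$. In particular, $\Psi$ is full.
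2. For $n\ge1$ there is a natural exact sequence
$$0\to K_{n-2}/K_{n-1}\to\mathbb H^0_{\mathcal N}\to K_{n-1}/K_n\to0.$$
3. For $n\geq1$ we have $K_{n-1}=J_n+K_n$.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. We may assume that $X$ is a word in $\uparrow$ and $\downarrow$. Write $\mathcal H=\mathcal H_n(X)$.

*Step 1: part 1 holds away from $\mathfrak m$.* For $1\le s\le n$, let $\mathcal S'$ be the coordinate ring of the space of pairs $(f,g)$ of coprime monic polynomials, of degrees $n-s$ and $s$, with $g(0)\ne0$. It is a localisation of $\mathcal S_{n-s}\otimes\mathcal S_s$. The map $(f,g)\mapsto fg$ makes $\mathcal S'$ étale over $\mathcal S$. As $s$ varies, the images cover $\operatorname{Spec}\mathcal S\setminus\{\mathfrak m\}$.

The decomposition $E=\ker f(x)\oplus\ker g(x)$ identifies the base change of $\mathfrak g$ to $\mathcal S'$ with
$$G_0\times^{GL_{n-s}\times GL_s}Y.$$
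Here $Y\subset\mathfrak{gl}_{n-s}\times\mathfrak{gl}_s$ is the inverse image of $\operatorname{Spec}\mathcal S'$. Hence
$$\mathcal S'\otimes_{\mathcal S}C(X)=(k[Y]\otimes M)^{GL_{n-s}\times GL_s}.$$

Expand $M$ using $V=V_{n-s}\oplus V_s$. Suppose a summand has a tensor factor $V_s$ or $V_s^*$. Then $\bar x$ is invertible on that factor, and $\frac12\bar x^{-1}$, applied to that factor alone, is a contracting homotopy. Only the summand $\Psi_{n-s}(X)$ remains. So
$$\mathcal S'\otimes_{\mathcal S}\mathcal H=\mathcal S'\otimes_{\mathcal S_{n-s}}\mathcal H_{n-s}(X),$$
compatibly with the maps $\Phi$.

The polynomial $g$ is a unit in $\mathcal S'[z]/(z^r)$. So the first $r$ coefficients of $f$ and those of $fg$ generate the same ideal of $\mathcal S'$. Step 1 now follows from the induction hypothesis and flat descent.

*Step 2: part 1 holds modulo torsion.* Let $\mathcal H'$ be the quotient of $\operatorname{Hom}(\mathbf 1,X)\otimes\mathcal S$ by the asserted kernel. Choosing complements in the chain $K_r(X)$ gives
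$$\mathcal H'\cong\bigoplus_{i=0}^n\ (K_{n-i-1}/K_{n-i})(X)\otimes\mathcal S/\mathfrak a_{n-i}.\tag{7}$$
The ring $\mathcal S/\mathfrak a_{n-i}$ is a polynomial ring on generators of degrees $1,\dots,i$. Its only local cohomology is $H^i_{\mathfrak m}$, which has top degree $-i(i+1)/2$.

Let a bar denote the quotient by $\mathfrak m$-power torsion. By Step 1, $\Phi$ induces an injection $\bar{\mathcal H}'\to\bar{\mathcal H}$ with torsion cokernel. This cokernel lies in nonnegative degrees. It also embeds in $H^1_{\mathfrak m}(\bar{\mathcal H}')$, which lies in negative degrees by (7). So $\bar{\mathcal H}'\cong\bar{\mathcal H}$.

*Step 3: the torsion.* Consider the spectral sequence
$$E_2^{i,j}=H^i_{\mathfrak m}(\mathcal H)_j\ \Longrightarrow\ \mathbb H_{\mathcal N}^{i+j}(X).$$
By Step 2, the terms with $i\ge2$ have negative total degree. The only term with $i=1$ and nonnegative total degree is $E_2^{1,-1}$, which is naturally $(K_{n-2}/K_{n-1})(X)$. So no differential meets a term of nonnegative total degree.

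Proposition 7 now shows that $H^0_{\mathfrak m}(\mathcal H)$ is concentrated in degree zero. We obtain a natural exact sequence
$$0\to (K_{n-2}/K_{n-1})(X)\to\mathbb H^0_{\mathcal N}(X)\to H^0_{\mathfrak m}(\mathcal H)\to0.$$
In particular, the functor $H^0_{\mathfrak m}(\mathcal H_n(-))$ is a quotient of $F_n$, so it is generated by $T_n$. By Lemma 4, every invariant in $\Psi T_n$ lies in the image of $\Psi$. Hence every element of $H^0_{\mathfrak m}(\mathcal H)$ is the image of a sum of morphisms $\mathbf 1\to T_n\to X$.

Together with Step 2, this proves that $\Phi$ is onto, and that it has the asserted kernel in positive degrees. In degree zero its kernel is $K_n(X)$ by definition. This proves part 1. By (7), $H^0_{\mathfrak m}(\mathcal H)=(K_{n-1}/K_n)(X)$, which proves part 2.

*Step 4: part 3.* Step 3 shows that, modulo $K_n$, the ideal $K_{n-1}$ lies in the tensor ideal generated by $\mathrm{id}_P$. The coevaluation
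$$\Psi P\to\Psi(\mathrm{St}_n\otimes \mathrm{St}_n^*\otimes P)$$
is induced from a map of $G_0$-modules, and that map splits by Lemma 2. So the coevaluation splits over $G$. By fullness, $\mathrm{id}_P\in J_n+K_n$. Since $J_n\subseteq K_{n-1}$, part 3 follows. ∎

## 6. The kernel

Assume $p>2n+1$. As $p$ is odd, $p>2(n+1)$. So Theorem 8 applies in rank $n+1$, and gives $K_n=J_{n+1}+K_{n+1}$.

Let $\mathcal D$ be the idempotent completion of $\mathcal B/J_{n+1}$, and define the classes $\mathcal P_r$ in $\mathcal D$ as before. The functor $\Psi$ is defined and full on $\mathcal D$. Lemma 4 in rank $n+1$ therefore gives:

> $(\dagger)$ If $X\in\mathcal P_{n+1}$ and $Y$ is polynomial, then $\Psi$ is bijective on $\operatorname{Hom}_{\mathcal D}(X,Y)$ and on $\operatorname{Hom}_{\mathcal D}(Y,X)$.

In particular, an object of $\mathcal P_{n+1}$ lies in $\mathcal P_n$ whenever its image under $\Psi$ is a summand of an object of $\Psi(\mathcal P_n)$. Note also that $\uparrow\otimes\,\mathcal P_n\subseteq\mathcal P_{n+1}$.

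**Lemma 9.** The functor $\Psi$ is bijective on $\operatorname{Hom}_{\mathcal D}(X,Y\otimes P)$ for all $X,Y$.

*Proof.* We first establish some relations in $\mathcal D$. By $(\dagger)$,
$$\mathbf e^2=\mathbf e,\qquad \mathbf e+c\,\mathbf e\,c=1,\qquad \omega y=\omega.$$
By Lemma 5, $\uparrow\otimes P\in\mathcal P_n$. So $\uparrow^2\otimes P\in\mathcal P_{n+1}$, and $(\dagger)$ gives $\mathbf e_1\mathbf e_2=\mathbf e_2\mathbf e_1$. Thus all the $\mathbf e_i$ commute, and $q_d$ commutes with permutations of the first $d$ strands.

For $0\le j\le n+1$, let $P^{[j]}$ be the image of the idempotent $\frac1{j!}\mathrm{Alt}_j\,\mathbf e_1\cdots\mathbf e_j$ on $\uparrow^j\otimes P$, where $\mathrm{Alt}$ denotes an antisymmetriser. Then $\Psi P^{[j]}=\operatorname{Ind}(\Lambda^jE\otimes\delta)$. For $j\geq1$, the object $P^{[j]}$ is a summand of $\uparrow\otimes P^{[j-1]}$. By induction on $j$, Lemma 5 and $(\dagger)$ show that $P^{[j]}\in\mathcal P_n$ for $j\le n$, and that $P^{[n+1]}=0$.

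The case $d=0$ in the proof of Proposition 6, with $(\dagger)$, gives $\operatorname{Hom}_{\mathcal D}(\uparrow^{n^2},P)=\omega\,\mathrm{Ser}_{n^2}$. Since $P$ is a summand of $\uparrow^{n^2}$, it follows that $\omega$ is a split epimorphism.

We may now take $Y=\uparrow^d$ and $X=\uparrow^m$ with $m=d+n^2$. Every morphism $X\to Y\otimes P$ factors through $1\otimes\omega$. Inserting $1=\prod_i(\mathbf e_i+c_i\mathbf e_ic_i)$ gives
$$\operatorname{Hom}_{\mathcal D}(\uparrow^m,\uparrow^d\otimes P)=\sum_{\alpha,\beta}c^\alpha\,q_d\,k\mathfrak S_m\,c^\beta.$$
Under $\Psi$ and (2), different pairs $(\alpha,\beta)$ map to different matrix blocks for the decomposition $V=E\oplus cE$. So it suffices to show that, for $z\in k\mathfrak S_m$, the equation $\Psi(q_dz)=0$ implies $q_dz=0$.

Suppose $\Psi(q_dz)=0$. Then $(1\otimes y)z$ kills $E^{\otimes m}$. By (F1), it lies in $\sum_I\mathrm{Alt}_I\,k\mathfrak S_m$, where $I$ runs over the $(n+1)$-element subsets of $\{1,\dots,m\}$. Since $q_dz=q_d(1\otimes y)z$, it remains to show that $q_d\mathrm{Alt}_I=0$.

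After permuting strands, we may assume $I\cap\{1,\dots,d\}=\{d-j+1,\dots,d\}$ for some $j\le n+1$. Then, with $I$ renumbered on the right,
$$q_d\mathrm{Alt}_I=\mathbf e_1\cdots\mathbf e_{d-j}\,(1\otimes q_j\mathrm{Alt}_I).$$
The morphism $q_j\mathrm{Alt}_I$ takes values in $P^{[j]}$ and is killed by $\Psi$. So it is zero by $(\dagger)$. ∎

**Theorem 10.** If $p>2n+1$, then $K_n=J_{n+1}$.

*Proof.* Clearly $K_0=J_1$. By induction, assume $K_{n-1}=J_n$. Let
$$\pi:F_n\xrightarrow{\ \tau\ }\mathbb H^0_{\mathcal N}\to K_{n-1}/K_n$$
be the surjection given by Proposition 7 and Theorem 8. By Proposition 6 and Lemma 9, $F_n$ is a retract of $\operatorname{Hom}_{\mathcal D}(T_n,-)$. It is therefore a projective functor on $\mathcal D$, and $\pi$ lifts to
$$\tilde\pi:F_n\to K_{n-1}/J_{n+1}=J_n/J_{n+1}.$$
The target is generated by $\mathrm{St}_n\otimes \mathrm{St}_n^*$. At this object $K_n$ vanishes by Lemma 2, so $\tilde\pi$ is surjective there. Hence $\tilde\pi$ is surjective everywhere, and
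$$K_n/J_{n+1}=\tilde\pi(\ker\pi).$$

By Theorem 8, the quotient of $\ker\pi$ by $\ker\tau$ is $K_{n-2}/K_{n-1}$. The latter is a quotient of $F_{n-1}$: for $n\geq2$ use $\pi$ in rank $n-1$, and for $n=1$ it equals $F_0$. With Proposition 7, we conclude that $K_n/J_{n+1}$ is generated by
$$\uparrow\otimes\downarrow\otimes T_n,\qquad T_{n-1},\qquad T_{n-2},$$
the last being omitted if $n=1$.

The values of $\operatorname{Hom}_{\mathcal D}(\mathbf 1,-)$ at these objects are the endomorphism spaces of $\uparrow\otimes P_n$, $P_{n-1}$ and $P_{n-2}$. All three of the latter objects lie in $\mathcal P_{n+1}$, so $\Psi$ is injective on these spaces by $(\dagger)$. Thus $K_n/J_{n+1}$ vanishes at objects that generate it, and so it is zero. ∎

## 7. Proof of Theorem 1

**(a)** Fullness is Theorem 8, since both sides commute with field extension. On reduction modulo $p$, the dimension of the image of $\mathrm{Ser}_d$ cannot increase, and the dimension of the commutant cannot decrease. The two agree over $\mathbb C$ and over $k$, so neither changes.

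**(b)** Every object is a summand of a word in $\uparrow$ and $\downarrow$. So it suffices to treat $\operatorname{End}(\uparrow^d)$. Put $\mathbb A=\mathbb Z[1/(2n+1)!]$ and $N=(n+1)(n+2)/2$.

A partial trace over one strand of an element of $\varepsilon_{n+1}\mathrm{Ser}_N(\mathbb A)$ lies in $\mathrm{Ser}_{N-1}(\mathbb A)$ and is killed by $\Psi_n$. It is zero, because $\mathrm{Ser}_{N-1}$ acts faithfully over $\mathbb C$. So a diagram vanishes if it joins an output of $\varepsilon_{n+1}$ to an input. It follows that, in both $\mathbf{Web}$ and $\mathbf{Web}_\uparrow$ and over any $\mathbb A$-algebra, the tensor ideal meets $\mathrm{Ser}_d$ in the two-sided ideal generated by $\varepsilon_{n+1}\otimes1$.

Consider the complex of finitely generated $\mathbb A$-modules
$$0\to \mathrm{Ser}_d/(\varepsilon_{n+1})\to\operatorname{End}_{\mathbb A}(V^{\otimes d})\to\operatorname{End}_{\mathbb A}(V^{\otimes d})\otimes A_d.$$
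Here $A_d$ is the free module of polynomial functions of degree $d$ on $Q(n)$, and the last map sends $f$ to the function $g\mapsto gf-fg$. After any base change, the kernel of the last map is the commutant of $Q(n)$.

By Theorems 8 and 10, the complex is exact modulo every maximal ideal of $\mathbb A$. Over a local ring, a map from a finitely generated module to a finite free module is split injective if it is injective modulo the maximal ideal. Apply this to the first map, and then to the induced map on its cokernel. We find that the complex is locally split exact. So it stays exact after tensoring with any $\mathbb A$-algebra $k$. Its first term is projective over the principal ideal domain $\mathbb A$, hence free.

**(c)** We adapt the argument used in [CEKO] for $GL(m|n)$. We may assume $k$ algebraically closed.

A partition $\lambda$ is *$p$-strict* if its repeated parts are divisible by $p$. It is *restricted* if moreover $\lambda_i-\lambda_{i+1}\le p$ for all $i$, with strict inequality when $p\mid\lambda_i$. By [BK1, §§9–10], for each restricted $p$-strict partition $\lambda$ of $d$, the superalgebra $\operatorname{End}_{\mathrm{Ser}_d}(V_d^{\otimes d})$ has a simple supermodule $L$ of highest weight $\lambda$ whose $(1^d)$-weight space is nonzero.

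Take $\lambda_i=\min(p,\,n+2-i)$ for $1\le i\le n+1$. This partition is restricted and $p$-strict. Since $p\le n$, its size satisfies $d<(n+1)(n+2)/2$.

Suppose that $\mathrm{Ser}_d$ acts faithfully on $V_n^{\otimes d}$. As $\mathrm{Ser}_d$ is self-injective, its regular module is then a summand of a sum of parity shifts of $V_n^{\otimes d}$. The regular module is the $(1^d)$-weight space of $V_d^{\otimes d}$. So the projection onto this weight space lies in the two-sided ideal generated by the projection onto $V_n^{\otimes d}$.

The latter projection kills $L$, because no weight dominated by $\lambda$ is supported on the first $n$ coordinates. The former does not kill $L$. This is a contradiction.

So the image of $\mathrm{Ser}_d$ has dimension less than $2^dd!$. The commutant has dimension at least its dimension over $\mathbb C$, which is $2^dd!$ because $d<(n+1)(n+2)/2$. Hence the map is not surjective. ∎
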